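\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathbb D}
\newcommand{\Rp}{\mathbb R_{>0}}
\DeclareMathOperator{\Tor}{Tor}

\title{Flat base change without properness in Berkovich geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Over a non-trivially valued field, we show that a higher direct image of a coherent sheaf on a Berkovich space commutes with flat base change as soon as it is coherent. The morphism need only be countable at infinity, and nothing is assumed in the other degrees. For compact morphisms, flat base change in all degrees is equivalent to coherence in all degrees. For proper morphisms, we determine exactly which changes of affinoid base commute with cohomology.

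\section{Introduction}

\subsection{Motivation}

Let $k$ be a complete non-archimedean field. Consider a cartesian square of $k$-analytic spaces
$$\xymatrix{X'\ar[r]^{f'}\ar[d]_{p'}&S'\ar[d]^{p}\\ X\ar[r]^{f}&S}$$
and a coherent sheaf $\FF$ on $X$. Spaces are not assumed to be good or strict, sheaves are taken for the G-topology, and flatness is meant in the sense of Ducros \cite{Duc}. We study the base change morphism
$$\beta^i:p^*R^if_*\FF\longrightarrow R^if'_*p'^*\FF .$$

For schemes, $\beta^i$ is an isomorphism for all flat $p$ provided that $f$ is quasi-compact and quasi-separated \cite[Tag 02KH]{Stacks}. For Berkovich spaces, Daylies proved that $\beta^i$ is an isomorphism when $p$ is flat and $f$ is \emph{proper} \cite[Theorem 1]{Day}. He deduced that the cohomology of a flat sheaf is computed universally by a perfect complex \cite[Theorem 2]{Day}. In strictly analytic geometry, Porta and Yu have a derived base change theorem \cite[Theorem 6.8]{PY}, and Heuer treats base change in rigid and perfectoid geometry \cite[\S3]{Heu}. All these results concern proper morphisms.

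Properness enters through Kiehl's theorem \cite{Kie}. It makes all the cohomology modules of a \v Cech complex finite, so that all the differentials have closed image. Without this, flatness is of little direct use, because the completed tensor product with a flat algebra does not even preserve injections. For example, if $r<1$, the injection $k\{t\}\to k\{r^{-1}t\}$ becomes $k\{t,t^{-1}\}\to0$ on the circle $|t|=1$. For the same reason, derived formalisms such as \cite{CS,BKK}, which handle the whole complex $Rf_*\FF$, do not by themselves control one of its cohomology sheaves when the others are not coherent.

We ask what can replace the properness of $f$ and the flatness of $p$ in Daylies's theorem.

\subsection{Overview of the results}

\subsubsection{Flat base change}

We call $f$ \emph{compact} if the preimage of every affinoid domain is compact and Hausdorff. We call it \emph{countable at infinity} if every such preimage is Hausdorff and is a countable union of compact sets. Our main result replaces properness by the coherence of the one sheaf which appears in the statement.

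\begin{theointro}\label{A}
Assume that $k$ is non-trivially valued and that $f$ is countable at infinity. Let $i\ge0$ be an integer such that $R^if_*\FF$ is coherent. Then $\beta^i$ is an isomorphism for every flat morphism $p$.
\end{theointro}

For instance, each of the conditions $f_*\OO_X=\OO_S$ and $R^if_*\FF=0$ is stable under flat base change. The theorem fails over trivially valued fields, and it fails if $p$ is replaced by an extension of the ground field (Remark \ref{sharp}).

The proof has three ingredients. The first is a uniformity principle: if every cohomology class vanishes near a point of the G-topology, then they all vanish on a single domain. It comes from Baire's theorem, after a descent to a subfield with a countable dense subset. Such a descent was used for Berkovich points by Poineau \cite{Poi}. The second is the \'etale-local projectivity of flat algebras, due to Raynaud and Gruson. We show that the \'etale localisation it requires can be undone, both on the base and on the source. The third is a reduction to strict spaces which only uses certain generic points of a ground field extension.

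\subsubsection{Necessity of coherence}

Let $\DD$ be the closed unit disc. One might hope to dispense with coherence, at least after completing the pull-back $p^*$, and so obtain the full analogue of the theorem for schemes. This is not possible.

\begin{theointro}\label{B}
Assume that $k$ is non-trivially valued.
\begin{enumerate}
\item Let $f$ be compact and let $n\ge0$. The following are equivalent:
\begin{enumerate}
\item $R^if_*\FF$ is coherent for all $i\ge n$;
\item $\beta^i$ is an isomorphism for all $i\ge n$ and all flat $p$;
\item $\beta^i$ is surjective for all $i\ge n$ when $p$ is the projection $S\times\DD\to S$.
\end{enumerate}
\item There exist a compact quasi-smooth $f$, a vector bundle $\FF$, a finite \'etale $p$, and a local section of $f'_*p'^*\FF$ which is not, even G-locally, a limit of $\OO_{S'}$-linear combinations of sections of $f_*\FF$.
\end{enumerate}
\end{theointro}

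The precise form of (2) is Proposition \ref{example}. Part (1) concerns a range of degrees; we do not claim a converse to Theorem \ref{A} in an isolated degree.

\subsubsection{Proper base change}

For proper morphisms we determine the exact hypothesis on $p$. Here $k$ may be trivially valued.

\begin{theointro}\label{C}
Let $A$ be a $k$-affinoid algebra, let $B$ be an affinoid algebra over a complete extension of $k$, and let $A\to B$ be a bounded $k$-homomorphism. The following are equivalent:
\begin{enumerate}
\item $B$ is flat as an abstract $A$-module;
\item the map $H^i(X,\FF)\otimes_AB\to H^i(X_B,\FF_B)$ is bijective for every proper $A$-analytic space $X$, every coherent sheaf $\FF$ on $X$ and every $i$.
\end{enumerate}
\end{theointro}

Condition (1) is strictly weaker than analytic flatness, even when $B$ is $k$-affinoid (Remark \ref{temkin}). So Theorem \ref{C} also contains \cite[Theorem 1]{Day}. Its proof is a noetherian induction based on generic flatness.

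\section{Flat base change}

This section proves Theorem \ref{A}. The field $k$ is non-trivially valued, and we fix $\varpi\in k$ with $0<|\varpi|<1$. We start with the results that we shall use.

A \emph{model} of a morphism $\MM(B)\to\MM(A)$ of strictly affinoid spaces is a homomorphism $\mathfrak A\to\mathfrak B$ of flat $k^\circ$-algebras, topologically of finite type, which gives $A\to B$ when $\varpi$ is inverted. It is \emph{(faithfully) flat} if it is so modulo every power of $\varpi$.

\begin{prop}[Bosch--L\"utkebohmert, Raynaud--Gruson]\label{known}\leavevmode
\begin{enumerate}
\item Let $W\to V$ be a flat morphism of strictly affinoid spaces. Then $V$ has a finite covering by strictly affinoid domains $V_\alpha$ such that each $W\times_VV_\alpha\to V_\alpha$ has a flat model.
\item Let $R\to R_1$ be a flat ring map of finite presentation, and let $\mathfrak q$ be a prime of $R_1$. There are \'etale maps $R\to R'$ and $R_1\otimes_RR'\to R_1'$ such that $R_1'$ has a prime above $\mathfrak q$ and is a projective $R'$-module. One can take $R'=(R[T]/P)[1/Q]$ with $P$ monic.
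\end{enumerate}
\end{prop}

For (1), apply \cite[Theorems 4.1 and 5.2]{BL} to any model and cover the blown-up base by affine opens. For (2), see \cite[I, \S3]{RG} or \cite[Tag 05M9]{Stacks}; the last sentence is obtained by localising $R'$ \cite[Tag 00UE]{Stacks}.

A \emph{Fr\'echet module} over an affinoid algebra $A$ is a module which is Hausdorff and complete for a countable family of ultrametric $A$-module seminorms. Maps between such modules are assumed continuous. For a Banach $A$-module $B$, we write $M\ho_AB$ for the Hausdorff completion of $M\otimes_AB$ under the tensor seminorms. This functor of $M$ commutes with countable products. Every element of $M\ho_AB$ is a sum $\sum m_n\otimes b_n$, where $(m_n)$ is a null sequence and $(b_n)$ is bounded.

By Banach's open mapping theorem, a map of Fr\'echet spaces with non-meagre image is surjective and open, and null sequences then lift to null sequences. In particular $-\ho_AB$ preserves surjections. We call $B$ \emph{projective} if it is a topological direct summand of $A\ho_kE$ for some Banach space $E$.

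\begin{lemma}\label{exact}\leavevmode
\begin{enumerate}
\item If $B$ is projective, then $-\ho_AB$ commutes with kernels and preserves closed embeddings.
\item If $\MM(B)\to\MM(A)$ has a flat model, then $-\ho_AB$ preserves closed embeddings. If the model is faithfully flat, then $M\to M\ho_AB$ is injective for all $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat the functor $-\ho_kE$. Over $k$, tensor seminorms are compatible with passing to subspaces (\cite{Gru}, \cite[\S17]{Sch}). This gives the assertion on embeddings. It also shows that $M\ho_kE$ is the union of its subspaces $M\ho_kE'$, with $E'\subset E$ closed and of countable type. Such an $E'$ is finite-dimensional or isomorphic to $c_0$ \cite[\S10]{Sch}. Finally $M\ho_kc_0$ is the space of null sequences of $M$, whose formation commutes with kernels.

(2) We have $M\ho_AB=\varprojlim_\Lambda\,(M/\Lambda)\otimes_{\mathfrak A}\mathfrak B$ with the inverse limit topology, where $\Lambda$ runs through the open $\mathfrak A$-submodules of $M$. Each $M/\Lambda$ is of $\varpi$-power torsion. For $N\subset M$, the injection $N/(N\cap\Lambda)\to M/\Lambda$ therefore stays injective after tensoring with $\mathfrak B$. In the faithfully flat case, $M/\Lambda\to(M/\Lambda)\otimes_{\mathfrak A}\mathfrak B$ is injective as well.
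\end{proof}

\begin{defi}
A \emph{G-point} of an affinoid space $S=\MM(A)$ is a prime filter $\xi$ in the lattice of its compact analytic domains. A \emph{generalisation} of $\xi$ is a G-point containing $\xi$.
\end{defi}

G-points are functorial, and have the following standard properties.
\begin{itemize}
\item A family of compact domains which contains a member of each G-point has a finite subfamily covering $S$. So isomorphisms of sheaves can be tested on the stalks at G-points.
\item The rational domains in $\xi$ form a basis of $\xi$, by the Gerritzen--Grauert theorem \cite{Tem}. A rational domain is unchanged by a small perturbation of its defining functions.
\item The members of $\xi$ have exactly one common point $s\in S$, the \emph{centre} of $\xi$. Every compact domain which is a neighbourhood of $s$ belongs to $\xi$. Generalisations of $\xi$ have the same centre.
\item $\xi$ defines a valuation $v$ on $A$, with values in an ordered group containing $\Rp$ (and a zero). We have $v(h)=0$ if and only if $h(s)=0$. If $h(s)\ne0$ and $r>0$, then $v(a)\le r\,v(h)$ if and only if $|a|\le r|h|$ on some member of $\xi$.
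\item If $\sqrt{|k^\times|}=\Rp$, all affinoid spaces are strict, and the G-points are the points of the associated adic space \cite{PS}.
\end{itemize}

For a Fr\'echet $A$-module $M$ and an affinoid space $W$ over $S$, possibly defined over a complete extension of $k$, put $M_W=M\ho_A\OO(W)$.

\begin{defi}
A Fr\'echet $A$-module is \emph{geometric} if it is a countable product of finite modules over $k$-affinoid $A$-algebras. A \emph{geometric complex} on $S$ is a complex $K=(K^{-1}\xrightarrow{d}K^0\xrightarrow{d}K^1)$ of geometric modules. We put
$$Z(W)=\ker(K^0_W\to K^1_W),\qquad H(W)=Z(W)/dK^{-1}_W .$$
For a G-point $\xi$ of an affinoid space over $S$, we put $H_\xi=\varinjlim H(V)$, where $V$ runs through the affinoid members of $\xi$.
\end{defi}

By Tate's theorem, each $V\mapsto K^j_V$ extends to a sheaf without higher cohomology on affinoid domains. So $H(V)$ is the degree $0$ hypercohomology of a complex of sheaves. This defines $H(V)$ for every compact domain $V$, and gives Mayer--Vietoris sequences.

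The central statement of this section is the following.

\begin{theo}\label{key}
Let $K$ be a geometric complex on $S$ such that $H_\xi=0$ for every G-point $\xi$ of $S$. Let $S'\to S$ be a flat morphism of $k$-affinoid spaces. Then $H_{\xi'}=0$ for every G-point $\xi'$ of $S'$.
\end{theo}

We first need some projective modules coming from Gauss norms. Let $r=(r_j)$ be a family of positive real numbers. Let $k_r$ be the completion of $k(\lambda)$, $\lambda=(\lambda_j)$, for the Gauss norm with $|\lambda_j|=r_j$. We call $r$ \emph{free} if it is linearly independent in $\Rp/\sqrt{|k^\times|}$; the Laurent monomials are then an orthogonal basis of $k_r$.

Let $V$ be a compact domain of an affinoid space, and let $\pi:V\ho_kk_r\to V$ be the projection. Let $g=\sum g_\nu\lambda^\nu\in\OO(V)[\lambda]$, and put $\|g\|_t=\max_\nu|g_\nu(t)|r^\nu$ for $t\in V$. If $\|g\|_t>0$ on $V$, we set
$$U(V,g)=\{y\in V\ho_kk_r\ :\ |g(y)|=\|g\|_{\pi(y)}\}.$$
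This is a compact analytic domain. It contains the Gauss point above each point of $V$, and $U(V,gh)=U(V,g)\cap U(V,h)$. We say that $g$ has a \emph{dominant coefficient} on $V$ if $\|g\|_t=|g_{\nu_0}(t)|r^{\nu_0}>0$ on $V$ for some $\nu_0$. If moreover $V$ is affinoid, so is $U(V,g)$.

\begin{lemma}\label{gauss}
Assume that $r$ is free, or that $r$ is finite and $k$ has a countable dense subfield. Let $V=\MM(A)$ be non-empty, and let $g$ have a dominant coefficient on $V$. Then $\OO(U(V,g))$ is a projective $A$-module, and $A\to\OO(U(V,g))$ has a continuous $A$-linear retraction.
\end{lemma}

\begin{proof}
If $r=(r',r'')$ is free, then $k_r=k_{r'}\ho_kk_{r''}$, and the constant term is a retraction $k_{r''}\to k$. So we may assume that $r$ is finite. In both cases there is then a countable set $\Sigma\subset k[\lambda]\setminus\{0\}$ such that $k[\lambda][\Sigma^{-1}]$ is dense in $k_r$.

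We may assume $g_{\nu_0}=1$. Give $A$ the quotient norm of a presentation in which each $g_\nu$ is the image of a variable of radius $r^{\nu_0-\nu}$, and give $A[\lambda]$ the Gauss norm. Then the norm of each $P\in\Sigma\cup\{g\}$ is attained at a term whose coefficient lies in $k^\times$.

We claim that for such a $P$, and for $b\ge a+\deg P$, multiplication by $P$ from $A[\lambda]_{\le a}$ to $A[\lambda]_{\le b}$ has an $A$-linear left inverse of norm at most $\|P\|^{-1}$. Consider the $\Rp$-graded ring
$$R=\bigoplus_{\rho>0}\{x\in A:\|x\|\le\rho\},$$
and give $\lambda_j$ the weight $r_j$. Then $P$ defines a homogeneous element of $R[\lambda]$ of weight $\|P\|$, one of whose coefficients is a unit. So the map $P:R[\lambda]_{\le a}\to R[\lambda]_{\le b}$ of finite free modules is injective modulo every maximal ideal of $R$, and has a left inverse. The component of weight $\|P\|^{-1}$ of this left inverse is again a left inverse. Its image under the map $R\to A$ which forgets the weights proves the claim.

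Choose a sequence $P_1,P_2,\dots$ in $\Sigma\cup\{g\}$ in which each element occurs infinitely often. Put $d_n=n+\sum_{j\le n}\deg P_j$ and
$$E_n=(P_1\cdots P_n)^{-1}A[\lambda]_{\le d_n},\qquad \Bigl\|\frac{x}{P_1\cdots P_n}\Bigr\|=\frac{\|x\|}{\|P_1\|\cdots\|P_n\|}.$$
By the claim, $E_{n-1}\subset E_n$ is isometric and has a retraction of norm at most $1$. Let $Q_n$ be the kernel of this retraction. The completion of $\bigcup E_n=A[\lambda][\Sigma^{-1},g^{-1}]$ is then the completed orthogonal sum of $E_0=A$ and the $Q_n$. It is a direct summand of $\widehat\bigoplus E_n$, hence is projective.

This completion is a Banach $A$-algebra in which $\|\lambda_j\|\le r_j$ and $\|P^{-1}\|\le\|P\|^{-1}$ for $P\in\Sigma\cup\{g\}$. So it receives bounded homomorphisms from $k_r$ and from $\OO(U(V,g))$. The natural map in the other direction is bounded, and the two maps are mutually inverse on dense subrings.
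\end{proof}

A G-point need not have a countable basis. The next lemma will allow us to use Baire's theorem nevertheless. Call a subfield of $k$ \emph{small} if it is the closure of a countable subfield containing $\varpi$.

\begin{lemma}\label{descent}
Let $k_0$ be small, let $S_0$ be $k_0$-affinoid, and let $\xi$ be a G-point of $S=S_0\ho_{k_0}k$. There is a small field $k_1\supset k_0$ with the following property. Let $\xi_1$ be the image of $\xi$ in $S_1=S_0\ho_{k_0}k_1$. Then every member of $\xi$ contains a domain $U(V_1,g)\ho_{k_2}k$, where
\begin{itemize}
\item $V_1\in\xi_1$ is affinoid;
\item $k_2$ is the closure of $k_1(\lambda)$, for a finite family $\lambda$ in $k^\circ$ whose residues are algebraically independent over $\tilde k_1$, so that $k_2=(k_1)_{(1,\dots,1)}$;
\item $g\in\OO(V_1)[\lambda]$ has a dominant coefficient on $V_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=\MM(A)$, and let $s$ and $v$ be the centre and the valuation of $\xi$. Embed $S_0$ in a polydisc with coordinates $T$, and let $A'\subset A$ be the image of $k[T]$. We first construct a countable set $\mathcal E\subset A'$ such that
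\begin{equation}\label{adapted}
\text{each $h\in A'$ is a finite sum $\textstyle\sum a_je_j$, with $a_j\in k$, $e_j\in\mathcal E$ and $v(a_je_j)\le v(h)$.}
\end{equation}

It suffices to do this for a finite-dimensional subspace $E\subset A'$. Elements which have the same non-zero absolute value at $s$, but distinct valuations, are linearly independent. So the order-preserving map $v(h)\mapsto|h(s)|$ has finite fibres on $v(E)$. Hence every subset of $v(E)$ has a countable coinitial subset. Write $E=E'\oplus ke$, and choose elements $e_n\in e+E'$ whose valuations are coinitial in $v(e+E')$. For $h\in e+E'$, pick $n$ with $v(e_n)\le v(h)$. Then $h-e_n\in E'$ and $v(h-e_n)\le v(h)$. Induction on $\dim E$ gives \eqref{adapted}.

After rescaling its elements, we may assume that $|e(s)|=|e'(s)|$ whenever $e,e'\in\mathcal E$ and $|e(s)|\in|k^\times|\cdot|e'(s)|$.

Let $u$ be a finite family of fractions $e/e'$, with $e,e'\in\mathcal E$ and $v(e)\le v(e')\neq0$. Let $\mathfrak P_u\subset\tilde k[Y]$ be the prime ideal of relations between their images in the residue field of $v$. There are countably many such families. So we can choose a small $k_1\supset k_0$ such that $\mathcal E\subset\OO(S_1)$ and every $\mathfrak P_u$ is generated by $\mathfrak p_u=\mathfrak P_u\cap\tilde k_1[Y]$.

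Consider a rational domain $V=\{|f_l|\le r_l|h|\text{ for all }l\}$ in $\xi$, with $f_l,h\in A'$. Decompose $h=\sum a_je_j$ as in \eqref{adapted}. After renumbering, and rescaling $h$ and the $r_l$, we have $a_1=1$ and $v(e_1)=v(h)$. Put $u_j=e_j/e_1$, and let $J$ be the set of $j$ with $|a_ju_j(s)|=1$. For $j\in J$ we have $|a_j|=1$ and $v(u_j)\le1$.

Decompose the $f_l$ as in \eqref{adapted} too. Each term is a constant times a function on $S_1$, so we can bound the terms one by one on a member of $\xi_1$. We obtain an affinoid $V_1\in\xi_1$ such that, on $V_1\ho_{k_1}k$,
$$e_1\ne0,\qquad |f_l|\le r_l|e_1|,\qquad |u_j|\le1\ \ (j\in J),\qquad |a_ju_j|<1\ \ (j\notin J).$$
Thus $V$ contains the locus in $V_1\ho_{k_1}k$ where $|\sum_{j\in J}a_ju_j|=1$.

Put $u=(u_j)_{j\in J}$ and $\ell=\sum_{j\in J}\tilde a_jY_j$. Since $v(h/e_1)=1$, we have $\ell\notin\mathfrak P_u$. Choose $\lambda$ among the $a_j$, $j\in J$, so that $\tilde\lambda$ is a transcendence basis of $\kappa=\tilde k_1(\tilde a_j:j\in J)$ over $\tilde k_1$. Let $G\in\tilde k_1(\tilde\lambda)[Y]$ be the norm of $\ell\in\kappa[Y]$. It is divisible by $\ell$. The ring $\kappa[Y]/\mathfrak p_u\kappa[Y]$ is a subring of $\tilde k[Y]/\mathfrak P_u$, hence a domain, and $\ell$ is non-zero in it. So its norm $G$ is non-zero modulo $\mathfrak p_u$.

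After clearing denominators, $G=\sum G_\nu\tilde\lambda^\nu$ with $G_\nu\in\tilde k_1[Y]$ and some $G_{\nu_0}\notin\mathfrak p_u$. Lift the $G_\nu$ to $k_1^\circ[Y]$, and put $g=\sum G_\nu(u)\lambda^\nu$. Since $v(G_{\nu_0}(u))=1$, we may shrink $V_1$ so that $|G_{\nu_0}(u)|=1$ on $V_1$. Then this coefficient is dominant. At a point of $V_1\ho_{k_1}k$ where $|g|=1$, the residue of $G(u)$ is non-zero. Hence so is that of $\ell(u)$, and the point lies in $V$.
\end{proof}

\begin{prop}[Uniform vanishing]\label{uniform}
Let $K$ be a geometric complex on $S$, and let $\xi$ be a G-point of $S$ such that $H(S)\to H_\xi$ is zero. There is an affinoid $V\in\xi$ such that every null sequence in $Z(S)$ restricts to the image under $d$ of a null sequence in $K^{-1}_V$.

Consequently, for every affinoid $W$ over $S$, every cocycle in the image of $Z(S)\ho_A\OO(W)$ becomes a coboundary on $W\times_SV$.
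\end{prop}

\begin{proof}
The algebra $A$ and the modules $K^j$ are defined by countably many elements of $k$, so they descend to a small subfield $k_0$. The descended modules have countable dense subsets, whose images under $d$ involve countably many further elements of $k$. After enlarging $k_0$, the complex $K$ therefore descends to $k_0$. Take $k_1$ as in Lemma \ref{descent}. Let $K_1$ be the resulting complex on $S_1$, and let $Z_1\subset K_1^0$ be its module of cocycles.

Let $x\in Z_1$. By hypothesis and Lemma \ref{descent}, we have $x=dy$ on some $U\ho_{k_2}k$, where $U=U(V_1,g)$. The element $y$ lies in $K^{-1}_{1,U}\ho_{k_2}E$ for a closed $k_2$-subspace $E\subset k$ of countable type containing $1$. Apply a continuous linear form $E\to k_2$ sending $1$ to $1$, and then the retraction $\OO(U)\to\OO(V_1)$ of Lemma \ref{gauss}. We find that $x$ is a coboundary on $V_1\in\xi_1$.

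The filter $\xi_1$ has a countable basis of rational domains $(V^{(m)})$. Indeed, the defining functions can be taken in a countable dense set. For fixed functions, the radii giving a member of $\xi_1$ form a product of intervals, which has a countable coinitial subset. So $Z_1$ is the union of the images of the Fr\'echet spaces
$$\{(x,y)\in Z_1\times K^{-1}_{1,V^{(m)}}\ :\ x|_{V^{(m)}}=dy\}.$$
By Baire's theorem, one of these images is non-meagre. For this $m$, all null sequences in $Z_1$ lift.

Put $V=V^{(m)}\ho_{k_1}k$. By Lemma \ref{exact}(1), each element of $Z(S)$ is a sum $\sum x_n\otimes c_n$, with $(x_n)$ null in $Z_1$ and $(c_n)$ bounded in $k$. So it is a coboundary on $V$. The open mapping theorem, applied to the analogous space of pairs over $k$, gives the first assertion. The second follows by writing $\sum dy_n\otimes b_n=d(\sum y_n\otimes b_n)$.
\end{proof}

We now prove a pointwise form of Theorem \ref{key} when all spaces are strict.

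\begin{prop}\label{strict}
Assume $\sqrt{|k^\times|}=\Rp$. Let $K$ be a geometric complex on $S$, let $p:S'\to S$ be a flat morphism of affinoid spaces, and let $\theta'$ be a G-point of $S'$ with image $\theta$. If $H_\zeta=0$ for every generalisation $\zeta$ of $\theta$, including $\theta$ itself, then $H_{\theta'}=0$.
\end{prop}

\begin{proof}
We identify compact domains with quasi-compact open subsets of adic spaces. Let $W\in\theta'$ be affinoid and let $x\in Z(W)$. We must show that $x$ is a coboundary on a member of $\theta'$.

\emph{Step 1: the case where $\OO(S')$ is finite free over $\OO(S)$.} The generalisations of a point form a finite chain. The fibres of $p$ are finite, and there are no specialisations inside a fibre, because the extensions of a valuation to a finite field extension are incomparable. We use induction on the number of generalisations of $\theta'$. So $x$ is a coboundary on an affinoid $W''\subset W$ which contains all the proper generalisations of $\theta'$; take $W''=\emptyset$ if there are none.

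Let $\Sigma$ be the finite set of points of $S'$ lying above generalisations of $\theta$. The point $\theta'$ is closed in $\Sigma$. So there is a compact domain $W_2$ with $W_2\cap\Sigma=\Sigma\setminus\{\theta'\}$. Choose $W_1\in\theta'$, contained in $W$, such that $W_1\cap\Sigma$ consists of the generalisations of $\theta'$. Then
$$\Sigma\subset W_1\cup W_2,\qquad \Sigma\cap W_1\cap W_2\subset W''.$$
We have $\Sigma=\bigcap_{V\in\theta}p^{-1}(V)$. By compactness of the constructible topology, both inclusions remain true with $\Sigma$ replaced by $p^{-1}(V)$, for some affinoid $V\in\theta$. By Mayer--Vietoris, the class of $x$ on $W_1\cap p^{-1}(V)$ and the zero class on $W_2\cap p^{-1}(V)$ come from a class in
$$H(p^{-1}(V))=H(V)\otimes_{\OO(S)}\OO(S').$$
Since $H_\theta=0$, this class vanishes after shrinking $V$.

\emph{Step 2: in general, $x$ is a coboundary on an \'etale neighbourhood.} By Proposition \ref{known}(1), after shrinking $S$ and $W$, we may assume that $W\to S$ has a flat model $\mathfrak A\to\mathfrak B$. Apply Proposition \ref{known}(2) modulo $\varpi$, at the specialisation of $\theta'$, and lift the \'etale maps. We obtain a flat model $\mathfrak A'\to\mathfrak B'$ of a morphism $W'\to V'$ lying over $W\to S$. It has the following properties.
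\begin{itemize}
\item The space $V'$ is an affinoid domain in a finite free $S$-space.
\item The map $\mathfrak B\to\mathfrak B'$ is \'etale modulo the powers of $\varpi$, and its image on spectra contains the specialisation of $\theta'$. So $\theta'$ lifts to a point $\theta''$ of $W'$, as one sees by strictly henselising its valuation ring.
\item The module $\OO(W')$ is projective over $\OO(V')$. Indeed, $\mathfrak B'/\varpi^n$ is flat over $\mathfrak A'/\varpi^n$ and projective modulo a nilpotent ideal, so it is projective. A surjection onto $\mathfrak B'$ from a completed free $\mathfrak A'$-module can then be split compatibly modulo all $\varpi^n$.
\end{itemize}
Let $\theta_1$ be the image of $\theta''$ in $V'$. By Step 1, $H_{\theta_1}=0$. By Lemma \ref{exact}(1), $x|_{W'}$ lies in $Z(V')\ho_{\OO(V')}\OO(W')$. Proposition \ref{uniform}, applied on $V'$, shows that $x$ is a coboundary on some affinoid $W''\in\theta''$.

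\emph{Step 3: $x$ is a limit of coboundaries on a member of $\theta'$.} The morphism $W''\to W$ is flat. By Proposition \ref{known}(1), there is an affinoid $W_1\in\theta'$ such that $W_1''=W''\times_WW_1\to W_1$ has a flat model. The image of its special fibre is open and contains the specialisation of $\theta'$. After shrinking $W_1$, the model is therefore faithfully flat. Let $M$ be the quotient of $K^0_{W_1}$ by the closure of $dK^{-1}_{W_1}$. The image of $x$ in $M\ho_{\OO(W_1)}\OO(W_1'')$ is zero. By Lemma \ref{exact}(2), so is its image in $M$.

\emph{Step 4: conclusion.} Choose an affinoid $V_2\in\theta$ such that $W_2=W_1\times_SV_2\to V_2$ has a flat model. By Lemma \ref{exact}(2), the image of $Z(V_2)\ho_{\OO(V_2)}\OO(W_2)$ in $K^0_{W_2}$ is closed. It contains all the coboundaries, so it contains $x$ by Step 3. Proposition \ref{uniform}, applied on $V_2$, shows that $x$ is a coboundary on a member of $\theta'$.
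\end{proof}

To treat general spaces, let $L=k_r$, where $r$ is a basis of $\Rp/\sqrt{|k^\times|}$. Then $\sqrt{|L^\times|}=\Rp$. Let $\pi:S_L\to S$ be the projection. We shall transfer the hypothesis of Theorem \ref{key} only to the following G-points of $S_L$.

\begin{defi}
A G-point $\theta$ of $S_L$ is \emph{generic} if $U(V,g)\in\theta$ whenever $V\in\pi(\theta)$, $g\in A[\lambda]$, and $\|g\|_t>0$ on $V$.
\end{defi}

\begin{lemma}\label{generic}\leavevmode
\begin{enumerate}
\item Every G-point of $S$ is the image of a generic G-point of $S_L$.
\item Generic G-points are stable under generalisation, and under $p_L$ for every morphism $p$ of $k$-affinoid spaces.
\item Let $\theta$ be generic, with image $\xi$. The domains $U(V,g)$, where $V\in\xi$ is affinoid and $g\in A[\lambda]$ has a dominant coefficient on $V$, form a basis of $\theta$.
\item In the situation of (3), for every geometric complex on $S$, the map $H_\xi\to H_\theta$ is injective. If $H_\xi=0$, then $H_\theta=0$.
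\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $U(V,g)$ with $V\in\xi$ generate a filter, which contains $\pi^{-1}(V)=U(V,1)$. The $\pi^{-1}(Y)$ with $Y\notin\xi$ generate an ideal. The filter and the ideal are disjoint, because $\pi(U(V,g))=V$. So some prime filter contains the former and avoids the latter.

(2) We have $U(V,g)\supset U(V_0,g)\cap\pi^{-1}(V)$ whenever both sides are defined. So for each $g$ it suffices to test the definition on one neighbourhood $V_0$ of the centre of $\pi(\theta)$. This gives stability under generalisation. For images, use $p_L^{-1}U(V,g)=U(p^{-1}V,p^*g)$.

(3) Let $s$ be the centre of $\xi$. Every member of $\theta$ contains a rational domain $Y=\{|f_l|\le|h|\text{ for all }l\}$ which belongs to $\theta$. After perturbing these functions and multiplying them by a monomial, we may assume that they lie in $A[\lambda]$ and that $g=h\prod f_l$ satisfies $\|g\|_s>0$. Choose $V\in\xi$ on which $\|g\|_t>0$. Consider the compact domain
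$$Y_0=\{t\in V:\|f_l\|_t\le\|h\|_t\text{ for all }l\}.$$
We have $Y\cap U(V,g)=\pi^{-1}(Y_0)\cap U(V,g)$, so $Y_0\in\xi$. Since $\xi$ is prime, it has an affinoid member $V'\subset Y_0$ on which $g$ has a dominant coefficient. Then $U(V',g)\subset Y$.

(4) Injectivity follows from (3) and the retraction of Lemma \ref{gauss}. For $U=U(V,g)$ as in (3), Lemmas \ref{gauss} and \ref{exact}(1) give $Z(U)=Z(V)\ho_{\OO(V)}\OO(U)$. If $H_\xi=0$, Proposition \ref{uniform} gives $V'\in\xi$ such that all these cocycles become coboundaries on $U\cap\pi^{-1}(V')\in\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Lift $\xi'$ to a generic G-point $\theta'$ of $S'_L$, and let $\theta$ be its image in $S_L$. Every generalisation $\zeta$ of $\theta$ is generic, so $H_\zeta=0$ by Lemma \ref{generic}(4). The morphism $S'_L\to S_L$ is flat, so Proposition \ref{strict} gives $H_{\theta'}=0$. Finally, $H_{\xi'}$ injects into $H_{\theta'}$.
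\end{proof}

\begin{rema}\label{cech}
Let $S=\MM(A)$, and let $f$ be countable at infinity. Then $X$ has a countable affinoid G-covering, and finite intersections of affinoid domains of $X$ are compact. So $X$ has a hypercovering with countably many affinoid domains in each degree. The associated complex $C$ of sections of $\FF$ has geometric terms. For every affinoid $W$ over $S$, the pull-back is an affinoid hypercovering of $X_W$. Hence $H^i(C_W)=H^i(X_W,\FF_W)$.
\end{rema}

\begin{proof}[Proof of Theorem \ref{A}]
The statement is G-local on $S$ and $S'$, so we assume that $S=\MM(A)$ and $S'$ are affinoid. Take $C$ as in Remark \ref{cech}. The sheaf $R^if_*\FF$ corresponds to a finite $A$-module $N$. Choose a finite presentation of $N$ with $m$ generators. After localising further on $S$, the generators lift to cocycles, and the relations become coboundaries. We thus obtain a map $z:A^m\to C^i$ which induces maps
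$$\iota_W:N_W\longrightarrow H^i(C_W)$$
for all affinoids $W$ over $S$. Their sheafification is $\beta^i$ on $S'$, and it is the identity on $S$. In particular $\iota_V$ is injective for every affinoid domain $V\subset S$.

\emph{Surjectivity.} Consider the geometric complex
\begin{equation}\label{cone}
K=\bigl(C^{i-1}\oplus A^m\xrightarrow{(d,z)}C^i\xrightarrow{d}C^{i+1}\bigr).
\end{equation}
It satisfies $H(W)=\operatorname{coker}\iota_W$. So $H_\xi=0$ at all G-points of $S$, and Theorem \ref{key} shows that $\beta^i$ is surjective.

\emph{Injectivity.} For an affinoid domain $V\subset S$, let $Q(V)$ be the quotient of $C^i_V$ by the closure of $dC^{i-1}_V$. We claim that $N_V\to Q(V)$ is a closed embedding.

Let $(b_n)$ be a sequence in $\OO(V)^m$ whose image in $Q(V)$ tends to $0$. There are $y_n\in C^{i-1}_V$ such that the cocycles $zb_n-dy_n$ tend to $0$. Apply Proposition \ref{uniform} at every G-point of $V$. We get a finite affinoid covering $(V_\alpha)$ of $V$ and equalities
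$$zb_n-dy_n=zb_{n,\alpha}+dy_{n,\alpha}\quad\text{on }V_\alpha,\qquad b_{n,\alpha}\to0 .$$
Since $\iota_{V_\alpha}$ is injective, $b_n$ and $b_{n,\alpha}$ have the same image in $N_{V_\alpha}$. By Tate's theorem, $N_V\to\prod N_{V_\alpha}$ is a closed embedding. So the image of $b_n$ in $N_V$ tends to $0$, which proves the claim.

Now let $\xi'$ be a G-point of $S'$, let $W\in\xi'$ be affinoid, and let $b\in\ker\iota_W$. Lift $\xi'$ to a generic G-point $\theta'$ of $S'_L$, with image $\theta$ in $S_L$. Choose an affinoid $V_0\in\theta$ such that $W_0=W\times_SV_0\to V_0$ has a flat model. Then choose $U=U(V,g)\subset V_0$ as in Lemma \ref{generic}(3), and put $W_1=W\times_SU\in\theta'$. The functor
$$-\ho_{\OO(V)}\OO(W_1)=\bigl(-\ho_{\OO(V)}\OO(U)\bigr)\ho_{\OO(V_0)}\OO(W_0)$$
preserves closed embeddings, by Lemmas \ref{gauss} and \ref{exact}. So $N_{W_1}\to Q(V)\ho_{\OO(V)}\OO(W_1)$ is injective. This map kills $b|_{W_1}$, hence $b$ vanishes at $\theta'$. By Lemma \ref{generic}(4), applied to the complex $0\to N_{S'}\to0$, it vanishes at $\xi'$.
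\end{proof}

\section{Necessity of coherence}

We now prove Theorem \ref{B}. The field $k$ is still non-trivially valued.

\begin{lemma}\label{finite}
Let $C$ be a complex of geometric modules on $S=\MM(A)$, with modules of cocycles $Z^j(C)$.
\begin{enumerate}
\item If $H^j(C)$ is a finite $A$-module, then $H^j(C\ho_kE)=H^j(C)\ho_kE$ for every Banach space $E$.
\item Assume that $H^j(C)$ is finite for all $j>i$, and let $V$ be a rational domain. Then $H^j(C_V)=H^j(C)\otimes_A\OO(V)$ for $j>i$, and $Z^i(C)\ho_A\OO(V)\to Z^i(C_V)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a surjection $C^{j-1}\oplus A^m\to Z^j(C)$ extending $d$, and it is open. So $H^j(C)$ is a topological quotient of $A^m$. It is Hausdorff, because submodules of $A^m$ are closed. Hence $dC^{j-1}$ is closed. The result follows, since $-\ho_kE$ preserves kernels and surjections.

(2) A rational domain is obtained by finitely many steps of the form $\{|a|\le r\}$ or $\{|a|\ge r^{-1}\}$. Completed tensor products preserve surjections, so it suffices to treat one step. Then $\OO(V)=A\{r^{-1}T\}/(e)$, with $e=T-a$ or $e=1-aT$.

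If $M$ is a finite module over an affinoid $A$-algebra, then $e$ is injective on $M\{r^{-1}T\}$. This is clear for $1-aT$. If $T-a$ kills $\sum m_nT^n$, then $a^{n+1}m_n=0$ and $m_n=a^lm_{n+l}$ for all $l$. Since the $a$-power torsion of $M$ is bounded, all $m_n$ vanish. So we have an exact sequence
$$0\to C\{r^{-1}T\}\xrightarrow{e}C\{r^{-1}T\}\to C_V\to0 .$$
By (1), $e$ is also injective on $H^{j}(C\{r^{-1}T\})$ for $j>i$. Hence $H^j(C_V)=H^j(C\{r^{-1}T\})/e$ for $j\ge i$. For $j>i$ we conclude by (1). For $j=i$, the cocycles of $C\{r^{-1}T\}$ form the module $Z^i(C)\{r^{-1}T\}$, and the coboundaries of $C_V$ also come from $Z^i(C)\ho_A\OO(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Theorem \ref{A} shows that (a) implies (b), and (b) trivially implies (c). Assume (c). We may suppose that $S$ is affinoid. Take $C$ as in Remark \ref{cech}, and fix a G-point $\xi$ of $S$. We show by descending induction on $i\ge n$ that there is an affinoid $V\in\xi$ such that $H^j(C_V)$ is finite for all $j\ge i$. By Lemma \ref{finite}(2), the sheaves $R^jf_*\FF$ with $j\ge i$ are then coherent on $V$, which gives (a).

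Since $X$ is compact, $H^j(C)=0$ for large $j$. So the induction starts, and we may assume that $H^j(C)$ is finite for $j>i$.

Let $(x_l)$ be a sequence in $Z^i(C)$. We claim that it generates a finite $\OO_\xi$-submodule of $(R^if_*\FF)_\xi$. After multiplying by non-zero scalars, we have $x_l\to0$. Then $\sum x_lT^l$ is a cocycle on $S\times\DD$. The image of $\xi$ under the zero section has a basis of domains $V\times\{|T|\le\varepsilon\}$ with $V\in\xi$, as one sees on rational domains. By (c), on one of these domains we have
$$\sum x_lT^l=b_1z_1+\dots+b_qz_q+dy,$$
where the $b_j$ are functions and $z_j\in Z^i(C_V)$. Comparing coefficients of $T^l$ shows that all the $x_l$ lie in one finite $\OO(V)$-submodule of $H^i(C_V)$. As $\OO(V)$ is noetherian, the claim follows.

Since every countable subset of $Z^i(C)$ generates a finite submodule of $(R^if_*\FF)_\xi$, so does $Z^i(C)$ itself. Choose generators $z:A^m\to Z^i(C)$ of this submodule, and form the complex \eqref{cone}. Then $H(S)\to H_\xi$ is zero. By Proposition \ref{uniform} and Lemma \ref{finite}(2), we have $H(V)=0$ for some rational $V\in\xi$. So $H^i(C_V)$ is finite. By Lemma \ref{finite}(2), so are the $H^j(C_V)$ with $j>i$.
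\end{proof}

\begin{prop}\label{example}
There exist a compact quasi-smooth morphism $X\to S$, a vector bundle $\FF$ on $X$, a finite \'etale morphism $p:S'\to S$, an affinoid domain $W_0\subset S'$ and a section $\sigma\in H^0(X_{W_0},\FF_{W_0})$ with the following property. Every finite affinoid covering of $W_0$ has a member $W$ such that, for every affinoid domain $V\supset p(W)$, the restriction of $\sigma$ to $X_W$ lies outside the closure of the image of $H^0(X_V,\FF_V)\otimes_{\OO(V)}\OO(W)$.
\end{prop}

\begin{proof}
Let $S=\{|\varpi|\le|t|\le1,\ |1+4t|=1\}$. Let $S'$ be its finite \'etale cover $w^2+w=t$, and let $W_0=\{|1+w|=1\}$. In $S\times\DD^2$, with coordinates $y,z$ on $\DD^2$, consider
$$X=\{|z|=1\}\cup\{|y|\le|t|\},\qquad \Delta=X\cap\{z=0\}.$$
For every affinoid domain $V\subset S$, Laurent expansion in $z$ gives $\OO(X_V)=\OO(V)\{y,z\}$.

Let $c_n=\varpi^{\lfloor\sqrt n\rfloor}$. Let $w_n\in t\,\mathbb Z[t]$ be the part of degree $<n$ of the formal solution $t-t^2+\cdots$ of $w^2+w=t$. Then $(w-w_n)(1+w+w_n)\in t^n\mathbb Z[t]$. This gives $|w-w_n|\le|t|^n$ at the points of $W_0$ where $|t|<1$, and the same inequality is trivial where $|t|=1$. So we can define
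$$\gamma=\sum c_n\frac{y^n}{t^n},\quad \gamma'=\sum c_nw_n\frac{y^n}{t^n}\ \in\OO(\Delta),\qquad h=\sum c_n\frac{w-w_n}{t^n}\,y^n\ \in\OO(W_0)\{y\}.$$
Let $\FF$ be the kernel of the surjection
$$\OO_X^3\to\OO_\Delta,\qquad(u_0,u_1,u_2)\mapsto u_0+\gamma u_1+\gamma'u_2 .$$
It is a vector bundle, since $\Delta$ is a Cartier divisor. As $h=w\gamma-\gamma'$, the triple $\sigma=(h,-w,1)$ is a section of $\FF_{W_0}$.

For $|\varpi|\le\rho\le1$, let $\eta_\rho\in W_0$ be the Gauss point of radius $\rho$ of the $w$-line. Some member $W$ of the given covering contains $\eta_\rho$ for a sequence of radii $\rho<1$ tending to $1$. It then contains $\eta_1$.

Over $\HH(\eta_\rho)$, the series $\gamma$ converges on $|y|\le\rho$ and on no larger disc. For $\rho<1$, it is therefore not a quotient $P/Q$ of elements of the principal ring $\HH(\eta_\rho)\{y\}$. Indeed, if $P$ and $Q$ are coprime, a B\'ezout relation shows that $Q$ has no zero on $|y|\le\rho$. Then $Q$ has no zero on a slightly larger disc, on which $\gamma$ would converge.

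Let $V\supset p(W)$ and $u\in H^0(X_V,\FF_V)$. On $z=0$ we have $(u_1+wu_2)\gamma=hu_2-u_0$ in $\OO(W)[[y]]$. So $u_1(0,0)+wu_2(0,0)$ vanishes at the points $\eta_\rho\in W$ with $\rho<1$, and by continuity at $\eta_1$. But $w\notin\HH(p(\eta_1))$, since its residue has degree $2$ over $\tilde k(\tilde t)$. Hence $u_2(0,0)$ vanishes at $\eta_1$. Thus the continuous $\OO(W)$-linear map $u\mapsto u_2(0,0)(\eta_1)$ kills $H^0(X_V,\FF_V)$, whereas it sends $\sigma$ to $1$.
\end{proof}

\begin{rema}\label{sharp}
The restrictions on the ground field in Theorem \ref{A} are needed.

(1) Let $k$ be trivially valued, let $S=\MM(k)$ and let $0<r'<r<1$. Put
$$X=\{|y|\le r,\ |z|=1\}\cup\{|y|\le r',\ |z|\le1\}.$$
The first piece and the intersection of the two pieces both have algebra $k[z,z^{-1}][[y]]$. So $H^1(X,\OO_X)=0$. After the flat base change $\MM(k_\rho)\to S$, with $\rho<1$, there are series $c(y)$ which converge on $|y|\le r'$ but not on $|y|\le r$. Then $z^{-1}c(y)$ gives a non-zero class in $H^1$.

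(2) Let $k=\mathbb C_p$, let $s$ be a point of type $4$ of $S=\DD$, and let $X$ be the complement of the point $(s,\infty)$ in $S\times\mathbb P^1$. No affinoid domain has $s$ as an isolated point, so $f_*\OO_X=\OO_S$. Over a spherically complete extension of $k$, the preimage of $s$ contains a disc, above which $X$ is the affine line. So the direct image is no longer the structure sheaf.
\end{rema}

\section{Proper base change}

In this section $k$ is arbitrary, and $A\to B$ is as in Theorem \ref{C}. Put $E=A\ho_kB$. This is an affinoid algebra over the ground field of $B$, and it surjects onto $B$. The functor $-\ho_kB$ preserves admissible exact sequences \cite{Gru}, and it coincides with $-\otimes_AE$ on finite $A$-modules. In particular $E$ is flat over $A$.

\begin{lemma}\label{tor}
Assume that $B$ is a flat $A$-module. Let $X$ be a proper $A$-analytic space and let $U\subset X$ be an affinoid domain. For every coherent sheaf $\FF$ on $X$ and every $j>0$,
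$$T_j(\FF):=\Tor_j^E(\FF(U)\ho_kB,\,B)=0 .$$
\end{lemma}

\begin{proof}
A short exact sequence of coherent sheaves gives a long exact sequence of the $T_j$. Suppose that the lemma fails. Choose a counterexample $\FF$ whose annihilator $I\subset A$ is maximal. The ideal $I$ is prime. Indeed, if $ab\in I$ with $a,b\notin I$, then $a\FF$ and $\FF/a\FF$ have larger annihilators. They would satisfy the lemma, and so would $\FF$.

View $\FF$ as a sheaf on the proper space $X\times_{\MM(A)}\MM(A/I)$ over $\MM(A/I)$. Its non-flat locus is Zariski-closed \cite[Theorem 10.3.2]{Duc}, and so is the image of this locus, by properness. For boundaryless morphisms, flatness can be tested on local rings \cite[Theorem 8.3.4]{Duc}. So this image omits every point of $\MM(A/I)$ whose local ring is a field, such as an Abhyankar point. Hence there is $a\notin I$ such that $\FF$ is flat over $\MM(A/I)$ wherever $a\neq0$.

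Put $M=\FF(U)\ho_kB$. Analytic flatness is stable under base change and ground field extension, so $M[1/a]$ is flat over $E/IE$. Moreover $\Tor_j^E(E/IE,B)=\Tor_j^A(A/I,B)=0$ for $j>0$. Therefore
$$T_j(\FF)[1/a]=\Tor_j^{E/IE}(M[1/a],B/IB)=0\qquad(j>0).$$

Let $\FF'$ be the $a$-power torsion of $\FF$, and let $\FF''=\FF/\FF'$. As $X$ is compact, a power of $a$ kills $\FF'$. By maximality of $I$, the lemma holds for $\FF'$ and for $\FF''/a\FF''$. So for $j>0$, the module $T_j(\FF)$ embeds in $T_j(\FF'')$, on which $a$ is injective. Hence $T_j(\FF)=0$ for all $j>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (1). Let $C$ be the alternating \v Cech complex of $\FF$ for a finite affinoid covering of $X$. By Kiehl's theorem, its differentials are admissible and its cohomology modules are finite Banach modules (\cite{Kie}, \cite[Proposition 3.3.5 and its proof]{Ber}). Hence
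\begin{equation}\label{qis}
C\otimes_AE\longrightarrow C\ho_kB
\end{equation}
is a quasi-isomorphism of bounded complexes of $E$-modules. The terms of both complexes are acyclic for $-\otimes_EB$. On the left this holds because $E$ and $B$ are flat over $A$, and on the right by Lemma \ref{tor}. So \eqref{qis} remains a quasi-isomorphism after applying $-\otimes_EB$. It then becomes $C\otimes_AB\to C\ho_AB$, because submodules of finite modules over affinoid algebras are closed. As $B$ is flat, this gives (2).

Assume (2), and let $u:M\to N$ be a map of finite $A$-modules. Let $X$ be the analytic projective line over $A$. Let $\omega$ be a \v Cech cocycle, for the covering by two discs, which generates $H^1(X,\OO(-2))$. The cocycle $u\otimes\omega$ defines an extension
$$0\to N\otimes_A\OO(-2)\to\FF\to M\otimes_A\OO\to0,$$
split on each disc, whose connecting map is $u$. This construction commutes with base change. So $H^0(X,\FF)=\ker u$ and $H^0(X_B,\FF_B)=\ker(u\otimes_AB)$. By (2), the functor $-\otimes_AB$ preserves injections of finite modules, and $B$ is flat.
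\end{proof}

\begin{rema}\label{temkin}
Condition (1) of Theorem \ref{C} holds whenever $A\to B$ is injective and $B$ is a field. Temkin's example \cite[\S4.4]{Duc} provides such a map $k\{x,y\}\to k_r$, with $r<1$ and $r\notin\sqrt{|k^\times|}$. It defines a morphism from a $k$-affinoid space of dimension $1$ to the bidisc, which is not analytically flat.
\end{rema}

\begin{rema}
Properness can also be replaced by finiteness in \cite[Theorem 2]{Day}. Let $k$ be non-trivially valued, let $X$ be compact and separated, let $\FF$ be flat over $\MM(A)$, and assume that all the $H^i(X,\FF)$ are finite $A$-modules. For every $B$, flat or not, \eqref{qis} is then a quasi-isomorphism by Lemma \ref{finite}(1), and both sides have flat terms over $E$. So $C\otimes_AB$ computes the cohomology of $\FF_B$. As in \cite{Day}, Mumford's lemmas \cite[\S5]{Mum} then replace $C$ by a bounded complex of finite projective $A$-modules with the same property. Conversely, the existence of such a complex forces the $H^i(X,\FF)$ to be finite.
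\end{rema}

\end{document}
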